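\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\B{\mathcal{B}}
\def\Pc{\mathcal{P}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\U{\mathcal{U}}
\def\M{\mathcal{M}}
\def\Ex{\mathbb{E}}
\def\var{\operatorname{var}}
\def\Re{\operatorname{Re}}
\def\seeproofs{\begin{proof}See Section \ref{sec:proofs}.\end{proof}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}
\title{The statistical limits of estimating large deviation\\ rate functions from dependent observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate function of a Large Deviation Principle (LDP) quantifies the rare events of a stochastic process. In practice it must often be inferred from a single time series whose dependence structure is unknown. We determine how many observations this takes when the data are real-valued functions of a stationary process, possibly hidden and on an arbitrary state space, whose memory decays at exponential rate $\beta$.

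Let $\Lambda$ be the scaled cumulant generating function. Estimating the rate function at $\Lambda'(\theta)$ to within $\epsilon$ takes $\epsilon^{-\kappa+o(1)}$ observations, where $\kappa=p/(p-1)>2$ and $p\in(1,2)$ solves $\Lambda(p\theta)-p\Lambda(\theta)=(2-p)\beta$. The same exponent governs $\Lambda(\theta)$ and Loynes' exponent, and it is attained without knowledge of $\beta$. We also answer the question, posed as a conjecture by Duffy and Meyn, of whether Loynes' exponent can be estimated with exponentially small error probabilities. It can if a bound on the memory is known. Otherwise it cannot, even for finite-order Markov chains that take two values.
\end{abstract}

\section{Introduction}

In queueing \cite{Ganesh04}, insurance \cite{Asmussen10} and statistical mechanics \cite{Touchette09}, the likelihood of a rare event is commonly assessed through the rate function of a Large Deviation Principle (LDP) \cite{Dembo98}. For a communication link or a laboratory experiment there may be no model from which to compute that function. What is available is one long record of measurements, correlated in an unknown way. This article determines how long the record must be for the rate function to be recovered to a given accuracy, and whether the chance of a wrong answer can be made exponentially small.

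Let $\{X_i\}$ be stationary and real-valued, and put $S_k=X_1+\cdots+X_k$. The objects to be estimated from $X_1,\ldots,X_n$ are the scaled Cumulant Generating Function (CGF), the rate function of $\{S_k/k\}$, and Loynes' exponent:
\begin{align}\label{eq:objects}
\Lambda(\theta)=\lim_{k\to\infty}\frac1k\log \Ex(e^{\theta S_k}),\qquad
I(x)=\sup_{\theta\in\R}(\theta x-\Lambda(\theta)),\qquad
\delta=\sup\{\theta:\Lambda(\theta)\le0\}.
\end{align}
The last of these is the decay rate of the tail of the stationary waiting time in a queue with increments $\{X_i\}$ \cite{Glynn94}.

The standard estimator, due to Duffield et al.\ \cite{Duffield95}, fixes a block length $k$ and replaces the expectation in \eqref{eq:objects} by an average over blocks. Jarzynski's estimator \cite{Jarzynski97} is of the same kind. Duffy and Metcalfe \cite{Duffy05} proved an LDP for the resulting rate function estimates when the data are bounded and mixing. Duffy and Williamson \cite{Duffy15}, whose article is our starting point, proved one for i.i.d.\ data with any distribution.

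With dependent data, however, a fixed block length generally leaves a bias of order $1/k$. Lengthening the blocks is of limited help. The expectation is dominated by blocks of probability exponentially small in $k$, which stop appearing in the sample once $k$ exceeds a multiple of $\log n$. This is the linearization effect studied in \cite{Rohwer15}, and it suggests an accuracy of only $1/\log n$. Estimators of $\delta$ based on the largest observed waiting time \cite{Zeevi04} also converge logarithmically.

Duffy and Meyn \cite{Duffy11} asked for the statistical limits of estimating $\delta$. They conjectured that, for a broad class of processes and with no further knowledge of the one being observed, there are estimates that satisfy an LDP whose rate function vanishes only at $\delta$. They left the class informal, and verified the conjecture for finite-state Markov chains and for bounded increments with i.i.d.\ blocks. We know of no earlier determination of the optimal accuracy for any of the quantities in \eqref{eq:objects} when the memory may be infinite.

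Here we find that accuracy for processes in which the influence of the $k$th previous state is at most of order $e^{-\beta k}$. It is polynomial in $n$, and always worse than $n^{-1/2}$. With $p\in(1,2)$ the solution of
\begin{align}\label{eq:p}
\Lambda(p\theta)-p\Lambda(\theta)=(2-p)\beta,
\end{align}
the best possible error for $\Lambda(\theta)$ and for $I(\Lambda'(\theta))$ is $n^{-(1-1/p)+o(1)}$. The case $\theta=\delta$ gives the best error for Loynes' exponent. The state space plays no role: the exponent obeys the same formula for an observed binary sequence as for a process driven by a hidden state on which it depends in a merely measurable way. We show too that the conjecture of Duffy and Meyn holds when a bound on the memory is given, and we identify the best possible order of the rate function near its zero. Without such a bound the conjecture fails.

The upper bound comes from the function $\sum_k z^k\Ex(e^{\zeta S_k})$ of two complex variables. In one region the data determine it to within $n^{-1/2+o(1)}$. Decay of memory makes it meromorphic in a larger region, which contains the pole at $z=e^{-\Lambda(\theta)}$, $\zeta=\theta$. Interpolating between the two regions along a suitable complex line produces \eqref{eq:p}.

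Several tools are borrowed. The spectral theory of transfer operators is classical \cite{Pollicott86,Liverani95,Baladi00}, and general state spaces are treated in \cite{Cioletti18}. We prove the versions that we need because their constants must be uniform. The link between estimation and a Hellinger modulus of continuity is due to Donoho and Liu \cite{Donoho91}. Hadamard's three-lines theorem has been used to bound such moduli for linear functionals of i.i.d.\ models \cite{PSW17,PW19}. The lower bounds use Le Cam's two-point method \cite{Tsybakov09} and Bahadur's change of measure \cite{Bahadur60}. The counterexample to the conjecture uses the mean-field limit of Lebowitz and Penrose \cite{Lebowitz66}.

\section{A setup suitable for dependent observations}

Let $(E,m)$ be a standard Borel probability space. A point $x=(x_1,x_2,\ldots)\in E^\N$ is read as a history, with the most recent state first, and $wx$ denotes the history $x$ with the word $w\in E^k$ prefixed. Given $\beta>0$, for a bounded measurable $F:E^\N\to\C$ define
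\begin{align*}
\var_kF=\sup\{|F(x)-F(x')|:x_i=x_i'\text{ for all }i\le k\},\qquad
\|F\|=\max\Big(\sup|F|,\ \sup_{k\ge0}e^{\beta k}\var_kF\Big).
\end{align*}
Let $\B$ be the Banach space of those $F$ with $\|F\|<\infty$. Fix throughout a continuous function $\Psi(\theta)\ge\theta^2$ that will bound the tails. The choice $\Psi(\theta)=\exp(\theta^2)$ accommodates bounded, Gaussian and Poisson observations.

\begin{definition}\label{def:class}
For $\beta>0$ and $K\ge1$, the class $\Pc=\Pc(\beta,K)$ consists of the laws of all processes $X_i=f(\xi_i)$ of the following kind. The sequence $\{\xi_i\}_{i\in\mathbb Z}$ is stationary with values in some $(E,m)$, and $f:E\to\R$ is measurable. Given $(\xi_0,\xi_{-1},\ldots)=x$, the law of $\xi_1$ is $g(ax)\,m(da)$, where $\int g(ax)\,m(da)=1$ for every $x$. With $Z(\theta)=\int e^{\theta f}dm$,
\begin{align*}
\|\log g\|\le K,\qquad \log Z(\theta)\le K+\Psi(\theta)\text{ for all }\theta\in\R,\qquad \operatorname{Var}_m(f)\ge1/K.
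\end{align*}
A law is \emph{interior} to $\Pc(\beta,K)$ if it lies in $\Pc(\beta,K')$ for some $K'<K$.
\end{definition}

The observer sees only $X_1,\ldots,X_n$ and does not know $E$, $m$, $f$ or $g$. The classes grow as $\beta$ decreases or $K$ increases. They include i.i.d.\ sequences, hidden Markov models with transition densities bounded above and below, and H\"older Gibbs measures on full shifts. We write $\Lambda_P$, $I_P$ and $\delta_P$ for the quantities \eqref{eq:objects} under $P$.

Let $\X$ be the space of strictly convex functions $\R\to\R$ that vanish at $0$, with the topology of uniform convergence on compact sets. Lemma \ref{lem:cgf} will show that $\Lambda_P$ belongs to $\X$ and is analytic, so the G\"artner--Ellis theorem gives the LDP for $\{S_k/k\}$ with rate function $I_P$. A \emph{neighbourhood} of $P$ is a set $\{Q\in\Pc:\Lambda_Q\in\mathcal N\}$, where $\mathcal N$ is a neighbourhood of $\Lambda_P$ in $\X$.

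As in \cite{Duffy05,Duffy15}, rate functions are regarded as lower semi-continuous convex functions equipped with the Attouch--Wets topology. The Legendre--Fenchel transform $\Lambda\mapsto\Lambda^*$ is continuous from $\X$ to that space \cite[Theorem 7.2.11]{Beer93}. The map $\delta:\X\to[0,\infty]$ defined by \eqref{eq:objects} is also continuous, because each $\Lambda\in\X$ is strictly negative on $(0,\delta(\Lambda))$ and strictly positive on $(\delta(\Lambda),\infty)$. All LDPs have speed $n$ and rate functions with compact level sets. Estimators are \emph{consistent} on a class if they converge in probability to the true value under each of its members.

\section{Statement of Main Results}

Two definitions are needed to state the results, whose proofs are collected in Section \ref{sec:proofs}.

\begin{definition}
For $P\in\Pc(\beta,K)$ and $\theta\in\R$, let $p\in(1,2]$ solve \eqref{eq:p} with $\Lambda=\Lambda_P$, and set
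\begin{align*}
\kappa_P(\theta)=\frac{p}{p-1}.
\end{align*}
\end{definition}

The left side of \eqref{eq:p} is convex in $p$ and vanishes at $p=0$ and $p=1$, so it is non-decreasing on $[1,2]$. The right side decreases from $\beta$ to $0$. Hence the solution exists, is unique, and is continuous in $(\Lambda,\theta,\beta)$. Strict convexity gives $\kappa_P(\theta)>2$ for $\theta\ne0$.

\begin{definition}
For $\theta\neq0$, a \emph{target} at $(P,\theta)$ is any one of the following functions of $\Lambda\in\X$:
\begin{enumerate}[(i)]
\item $T(\Lambda)=\Lambda(\theta)$;
\item $T(\Lambda)=\Lambda^*(x)$, where $x=\Lambda_P'(\theta)$ is held fixed;
\item $T(\Lambda)=\delta(\Lambda)$, provided that $\theta=\delta_P\in(0,\infty)$.
\end{enumerate}
\end{definition}

In Section \ref{sec:est} we construct $\X$-valued estimators $\hat\Lambda_n$ that depend only on the data and on $(\beta,K,\Psi)$. They yield $\hat I_n=\hat\Lambda_n^*$ and $\hat\delta_n=\delta(\hat\Lambda_n)$.

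\begin{theorem}[Sample complexity of large deviation estimates]\label{thm:main}
Let $P\in\Pc$, let $T$ be a target at $(P,\theta)$ and let $\kappa=\kappa_P(\theta)$.
\begin{enumerate}
\item For every $\kappa'>\kappa$ there are $C,c,\epsilon_0>0$ and a neighbourhood $\U$ of $P$ such that, for all $n$ and all $0<\epsilon<\epsilon_0$,
\begin{align*}
\sup_{Q\in\U}Q\big(|T(\hat\Lambda_n)-T(\Lambda_Q)|>\epsilon\big)\le C\exp(-cn\epsilon^{\kappa'}).
\end{align*}
\item Suppose that $P$ is interior. For every $\kappa'<\kappa$ and every neighbourhood $\U$ of $P$ there is $\epsilon_0>0$ such that, for all $n$, all $0<\epsilon<\epsilon_0$ and every estimator $T_n$,
\begin{align*}
\sup_{Q\in\U}Q\big(|T_n-T(\Lambda_Q)|>\epsilon\big)\ge\tfrac15\exp(-n\epsilon^{\kappa'}).
\end{align*}
This remains true if $(E,m,f)$ is known and $\xi_1,\ldots,\xi_n$ are observed.
\end{enumerate}
\end{theorem}

Thus accuracy $\epsilon$ with failure probability $\eta\le1/10$ takes $\epsilon^{-\kappa+o(1)}\log(1/\eta)$ observations, and the local minimax error is $n^{-1/\kappa+o(1)}$. That error can be achieved with no information about the memory.

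\begin{corollary}[Estimation without knowledge of the memory]\label{cor:adapt}
There are $\X$-valued estimators $\tilde\Lambda_n$, depending only on the data and $\Psi$, such that for all $\beta$ and $K$, all $P\in\Pc(\beta,K)$ and every target $T$ at $(P,\theta)$,
\begin{align*}
|T(\tilde\Lambda_n)-T(\Lambda_P)|\le n^{-1/\kappa_P(\theta)+o(1)}\qquad P\text{-almost surely.}
\end{align*}
\end{corollary}

At fixed accuracy, the estimators $\hat\Lambda_n$ obey LDPs of the kind known for independent data.

\begin{theorem}[LDP for estimates from dependent data]\label{thm:ldp}
Under every $P\in\Pc$, the sequences $\{\hat\Lambda_n\}$, $\{\hat I_n\}$ and $\{\hat\delta_n\}$ satisfy the LDP in $\X$, in the Attouch--Wets topology and in $[0,\infty]$, respectively. Their rate functions vanish only at $\Lambda_P$, $I_P$ and $\delta_P$.
\end{theorem}

This establishes the conjecture of \cite{Duffy11} on each class $\Pc(\beta,K)$. The last result shows that the rate function has the best possible order, and that the conjecture is false on the union of the classes. Fix a finite set $E\subset\R$, such as $\{-1,1\}$. Let $\M$ be the set of stationary Markov chains on $E$, of any finite order, whose transition probabilities are all positive.

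\begin{theorem}[Limits on estimating Loynes' exponent]\label{thm:loynes}
\leavevmode
\begin{enumerate}
\item Let $P$ be interior to $\Pc$ with $0<\delta_P<\infty$, and let $\kappa=\kappa_P(\delta_P)$. The rate function $J$ of $\{\hat\delta_n\}$ satisfies
\begin{align*}
J(\delta_P+\epsilon)=|\epsilon|^{\kappa+o(1)}\quad\text{as }\epsilon\to0.
\end{align*}
Any estimators that are consistent on $\Pc$ and satisfy the LDP under $P$ have a rate function that is at most $|\epsilon|^{\kappa+o(1)}$ at $\delta_P+\epsilon$.
\item Let $\{\delta_n\}$ be any estimators that are consistent on $\M$. For every $P\in\M$ with $0<\delta_P<\infty$ and every non-empty open $G\subset[0,\infty]$,
\begin{align*}
\lim_{n\to\infty}\frac1n\log P(\delta_n\in G)=0.
\end{align*}
\item If $a_n\to\infty$ and $a_n/n\to0$, there are estimators $\{\delta_n\}$ such that $a_n^{-1}\log P(\delta_n\notin G)\to-\infty$ for every $P\in\bigcup_{\beta,K}\Pc(\beta,K)$ and every open $G\ni\delta_P$.
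\end{enumerate}
\end{theorem}

Three limitations should be noted. The exponents are exact, but factors $\epsilon^{o(1)}$ are not determined. The estimators involve an optimization over $\Pc$, and we make no claim about the cost of computing them. Finally, Definition \ref{def:class} excludes forbidden transitions and increments whose moment generating function is infinite somewhere, so the heavy-tailed i.i.d.\ results of \cite{Duffy15} are not subsumed.

\section{CGF Estimation}\label{sec:est}

We first show that the laws of the block sums can be estimated at the parametric rate. We then show that these laws determine the CGF in a H\"older continuous manner, with the exponent given by \eqref{eq:p}. In this section and its proofs, positive constants $C$ and $c$ may change from line to line. They depend only on $(\beta,K,\Psi)$ and on the parameters $\Theta,\alpha,\tau$ where these appear, and never on the law or its state space.

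\subsection{Transfer operators}

Set $b=1+K/(e^\beta-1)$. The following is the Ruelle--Perron--Frobenius theorem with uniform constants.

\begin{proposition}[Uniform spectral gap]\label{prop:rpf}
Let $\mu$ be a probability measure on $E$, let $A\in\B$ be real with $\|A\|\le K$, and let $LF(x)=\int e^{A(ax)}F(ax)\,\mu(da)$. There are $\lambda\in[e^{-K},e^K]$, $h\in\B$ and a positive linear functional $\nu$ on $\B$ such that $Lh=\lambda h$, $\nu L=\lambda\nu$, $\nu(1)=\nu(h)=1$ and
\begin{align*}
e^{-b}\le\lambda^{-k}L^k1\le e^b,\qquad \|\lambda^{-k}L^kF-\nu(F)h\|\le Cr^k\|F\|\qquad(k\ge0,\ F\in\B).
\end{align*}
Here $C$ and $r\in(0,1)$ depend only on $\beta$ and $K$. If $L1=1$, there is a unique stationary process with conditional law $e^{A(ax)}\mu(da)$, and $\nu$ is integration against the law of its history.
\end{proposition}
\seeproofs

For $P\in\Pc$, fix a representation as in Definition \ref{def:class} and let $\pi$ be the law of the history. For $\zeta\in\C$ define
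\begin{align*}
L_\zeta F(x)=\int g(ax)e^{\zeta f(a)}F(ax)\,m(da),\qquad M^P_k(\zeta)=\Ex_P(e^{\zeta S_k})=\pi(L_\zeta^k1).
\end{align*}
For $w\in E^k$ put $f_k(w)=\sum_if(w_i)$ and $g_k(wx)=\prod_{i=1}^kg(w_i\cdots w_kx)$, so that
\begin{align*}
L^k_\zeta F(x)=\int g_k(wx)e^{\zeta f_k(w)}F(wx)\,m^k(dw).
\end{align*}
Summing a geometric series gives $\var_l\log g_k(w\,\cdot)\le be^{-\beta l}$ for all $l\ge0$. Consequently, if $Y\ge0$ is an integrable function of $\xi_1,\ldots,\xi_k$ and $F(x)$ is its conditional mean given the history $x$ at time $0$, then
\begin{align}\label{eq:distortion}
e^{-b}\,\Ex Y\le F\le e^b\,\Ex Y\qquad\text{and}\qquad\|F\|\le C\,\Ex Y.
\end{align}

\begin{lemma}[Regularity of the CGFs]\label{lem:cgf}
For $P\in\Pc$ and $\theta\in\R$, the leading eigenvalue of $L_\theta$ is $e^{\Lambda_P(\theta)}$, and its eigenfunction $h_\theta\in\B$ is continuous in $\theta$. Moreover, $|\Lambda_P-\log Z|\le K$ and
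\begin{align}\label{eq:ratio}
e^{-b}\le e^{-k\Lambda_P(\theta)}M_k^P(\theta)\le e^b,\qquad
\Big|\log\frac{M^P_{k+1}(\theta)}{M^P_k(\theta)}-\Lambda_P(\theta)\Big|\le Cr^k.
\end{align}
The closure of $\{\Lambda_P:P\in\Pc\}$ under uniform convergence on compact sets is a compact subset of $\X$ that consists of real-analytic functions.
\end{lemma}
\seeproofs

\subsection{The laws of the block sums}

Let $\Y$ be the set of sequences $y=(y_k)_{k\ge1}$ of $1$-Lipschitz functions $\R\to[0,1]$, with the weighted Hellinger metric
\begin{align*}
d(y,y')^2=\sum_{k\ge1}\int_\R\Big(\sqrt{y_k(t)}-\sqrt{y_k'(t)}\Big)^2\frac{dt}{k^3(1+t^2)}.
\end{align*}
By the Arzel\`a--Ascoli theorem and dominated convergence, $\Y$ is compact and $d$ metrizes pointwise convergence. With $\phi$ the standard normal density, define $\rho^P,\hat\rho_n\in\Y$ by
\begin{align*}
\rho_k^P(t)=\Ex_P\,\phi(t-S_k),\qquad
\hat\rho_{n,k}(t)=\frac1{n-k+1}\sum_{j=0}^{n-k}\phi\big(t-(S_{j+k}-S_j)\big)\quad(k\le n),
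\end{align*}
and $\hat\rho_{n,k}=0$ for $k>n$. We abbreviate $d(\rho^P,\rho^Q)$ to $d(P,Q)$.

\begin{proposition}[Concentration and LDP for block sums]\label{prop:conc}
For all $P\in\Pc$, $n\ge1$ and $\eta>0$,
\begin{align*}
P\big(d(\hat\rho_n,\rho^P)\ge\eta\big)\le Ce^{-cn\eta^2}.
\end{align*}
The sequence $\{\hat\rho_n\}$ satisfies the LDP in $\Y$, with a rate function that vanishes only at $\rho^P$.
\end{proposition}
\seeproofs

\subsection{Meromorphic continuation and stability}

Consider the generating function
\begin{align*}
\Gamma_P(z,\zeta)=\sum_{k\ge0}z^kM_k^P(\zeta).
\end{align*}
The next lemma identifies the region where $d$ controls it directly, which is roughly $|z|^2e^{\Lambda(2\Re\zeta)}<1$.

\begin{lemma}[Comparison of moment generating functions]\label{lem:edge}
Let $\Theta,\alpha>0$. For $P,Q\in\Pc$, $k\ge0$ and $\zeta\in\C$ with $\sigma=\Re\zeta\in[-\Theta,\Theta]$,
\begin{align*}
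\big|e^{\zeta^2/2}\big(M_k^P(\zeta)-M_k^Q(\zeta)\big)\big|\le C\,d(P,Q)\exp\Big(\frac k2\max\big(\Lambda_P(2\sigma),\Lambda_Q(2\sigma)\big)+k\alpha\Big).
\end{align*}
Moreover, $\sup_{|\theta|\le\Theta}|\Lambda_P(\theta)-\Lambda_Q(\theta)|\to0$ as $d(P,Q)\to0$, uniformly over $P,Q\in\Pc$.
\end{lemma}
\seeproofs

Given $\Theta>0$, define for $u\in\R$ the connected open set
\begin{align*}
\Omega_P(u)=\big\{(z,\zeta)\in\C^2:|\Re\zeta|<\Theta,\ |z|<\exp(u-\Lambda_P(\Re\zeta))\big\}.
\end{align*}
The series $\Gamma_P$ converges on $\Omega_P(0)$. Decay of memory allows it to be continued further, with bounds that involve neither the state space nor the imaginary part of $\zeta$.

\begin{proposition}[Uniform meromorphic continuation]\label{prop:mero}
Let $\Theta,\alpha>0$. For each $P\in\Pc$ there are holomorphic functions $D_P$ and $U_P$ on $\Omega_P(\beta-\alpha)$, bounded in modulus by $C$, such that $|D_P|\ge c$ and $\Gamma_P=U_P/D_P$ on $\Omega_P(-\alpha)$.
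\end{proposition}
\seeproofs

Interpolation between these two estimates gives the central inequality of the article.

\begin{theorem}[Stability of the CGF]\label{thm:stab}
Let $\Theta>0$ and $\tau\in(0,1)$. For all $P,Q\in\Pc$ and $|\theta|\le\Theta$,
\begin{align*}
|\Lambda_P(\theta)-\Lambda_Q(\theta)|\le C\,d(P,Q)^{(2-\tau)/\kappa_P(\theta)}.
\end{align*}
\end{theorem}
\seeproofs

\subsection{The estimator}

For error bounds it would suffice to report the CGF of any law in $\Pc$ that nearly minimizes the distance to $\hat\rho_n$. For the LDP the estimate should depend continuously on $\hat\rho_n$, so we average over the tolerance. For $y\in\Y$ let $\Delta(y)=\inf_{Q\in\Pc}d(y,\rho^Q)$, and for $\eta\ge\Delta(y)$ let
\begin{align*}
\bar\Lambda(y,\eta)(\theta)=\lim_{\eta'\downarrow\eta}\sup\{\Lambda_Q(\theta):Q\in\Pc,\ d(y,\rho^Q)\le\eta'\}.
\end{align*}
Define
\begin{align}\label{eq:estimator}
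\Phi(y)=\int_1^2\bar\Lambda(y,s\Delta(y))\,ds\qquad\text{and}\qquad\hat\Lambda_n=\Phi(\hat\rho_n).
\end{align}

\begin{proposition}[Continuity of $\Phi$]\label{prop:phi}
The map $\Phi:\Y\to\X$ is continuous. Given $\Theta>0$ and $\tau\in(0,1)$, for all $P\in\Pc$, $y\in\Y$ and $|\theta|\le\Theta$,
\begin{align*}
|\Phi(y)(\theta)-\Lambda_P(\theta)|\le C\,d(y,\rho^P)^{(2-\tau)/\kappa_P(\theta)}.
\end{align*}
\end{proposition}
\seeproofs

\section{Characterizing the Exponent}\label{sec:lower}

To see that $\kappa$ cannot be improved, we look for laws that are hard to tell from $P$ but have a different CGF. Fix $P$ and $\theta\ne0$, write $\Lambda=\Lambda_P$, $I=I_P$ and $\kappa=\kappa_P(\theta)$, and put
\begin{align*}
R_1(y)=\beta+I(y)-\theta y+\Lambda(\theta),\qquad R_2(y)=2\beta+I(y).
\end{align*}
The idea is to alter the law of the next state by an amount $e^{-\beta k}$, but only after $k$ observations whose average is close to $y$. This should move $\Lambda(\theta)$ by about $e^{-kR_1(y)}$ at a cost in relative entropy of about $e^{-kR_2(y)}$ per observation. Equation \eqref{eq:p} gives
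\begin{align*}
pR_1(y)-(p-1)R_2(y)=I(y)-p\theta y+\Lambda(p\theta)\ge0,
\end{align*}
with equality at $y=\Lambda'(p\theta)$. Therefore
\begin{align}\label{eq:variational}
\kappa=\max_{y:\,I(y)<\infty}\frac{R_2(y)}{R_1(y)},\qquad\text{attained at }y=\Lambda'(p\theta).
\end{align}
The hardest perturbations thus act on stretches of data that are rarer than those which determine $\Lambda(\theta)$. Taking $y=\Lambda'(\theta)$ in \eqref{eq:variational} shows that $\kappa\ge2+I(\Lambda'(\theta))/\beta$.

The three targets can be treated together by means of the following lemma.

\begin{lemma}[Reduction to the CGF]\label{lem:target}
Let $T$ be a target at $(P,\theta)$. There are a sign $\varsigma\in\{-1,1\}$ and $C<\infty$ such that, for each small $\alpha>0$, some neighbourhood $\mathcal N\subset\X$ of $\Lambda_P$ has the following property. If $\Lambda_1,\Lambda_2\in\mathcal N$, then
\begin{align*}
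T(\Lambda_1)-T(\Lambda_2)=\varsigma\,u\,\big(\Lambda_1(\vartheta)-\Lambda_2(\vartheta)\big)
\end{align*}
for some $u\in[1/C,C]$ and some $\vartheta\in[\theta-\alpha,\theta+\alpha]$.
\end{lemma}
\seeproofs

For two processes on the same state space, let $H_n(Q|P)$ be the relative entropy of the laws of $(\xi_1,\ldots,\xi_n)$.

\begin{proposition}[Least favourable perturbations]\label{prop:pert}
Let $P$ be interior, let $T$ be a target at $(P,\theta)$ and let $\kappa'<\kappa$. For every small $\epsilon\ne0$ of either sign there is $Q_\epsilon\in\Pc$, with the same $(E,m,f)$ as $P$, such that
\begin{align*}
T(\Lambda_{Q_\epsilon})=T(\Lambda_P)+\epsilon,\qquad \sup_\R|\Lambda_{Q_\epsilon}-\Lambda_P|=o(1),\qquad H_n(Q_\epsilon|P)\le n|\epsilon|^{\kappa'}+o(1).
\end{align*}
The terms $o(1)$ tend to $0$ with $\epsilon$ and do not depend on $n$.
\end{proposition}
\seeproofs

\section{Examples}

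Suppose first that the data are in fact i.i.d.\ Gaussian, but that memory decaying at rate $\beta$ cannot be ruled out. With $x=\Lambda'(\theta)$, equation \eqref{eq:p} becomes $p(p-1)I(x)=(2-p)\beta$, that is, $(\kappa-1)(\kappa-2)=\kappa I(x)/\beta$. Some values are as follows.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
$I(x)/\beta$ & $\kappa$ & Best error for $I(x)$\\ \hline
$2/3$ & $3$ & $n^{-1/3+o(1)}$\\ \hline
$3/2$ & $4$ & $n^{-1/4+o(1)}$\\ \hline
$36/5$ & $10$ & $n^{-1/10+o(1)}$\\ \hline
\end{tabular}
\end{center}

For the random walk with $P(X_1=1)=q<1/2$ and $P(X_1=-1)=1-q$, we have $\delta=\log((1-q)/q)$. The equation for Loynes' exponent is
\begin{align*}
q^{1-p}(1-q)^p+q^p(1-q)^{1-p}=e^{(2-p)\beta}.
\end{align*}
For instance, $q=1/5$ and $e^\beta=2.89$ give $p=3/2$ and $\kappa=3$.

Finally, consider a Markov-modulated source $X_i=f(\xi_i',\xi_i'')$. Here $\{\xi_i'\}$ is a hidden stationary Markov chain whose transition density is bounded above and below, and $\{\xi_i''\}$ is independent i.i.d.\ noise. If $f$ satisfies the tail and variance conditions, this law lies in $\Pc(\beta,K)$ for every $\beta$, with $K$ depending on $\beta$. As $\kappa\to2$ when $\beta\to\infty$, the estimators of Corollary \ref{cor:adapt} have error at most $n^{-1/2+o(1)}$ for every target. They do not need the number of hidden states, which may be uncountable.

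\section{Estimating Loynes' Exponent}

Theorem \ref{thm:ldp} gives exponentially reliable estimates of $\delta$ when $\beta$ and $K$ are known. The reason that this knowledge is needed is that, once the memory is unrestricted, the entire rate function can be rescaled at an arbitrarily small cost per observation.

\begin{proposition}[Rescaling the rate function]\label{prop:kac}
Let $P\in\M$, with $E$ having at least two points, and let $\gamma>0$. There are $Q_k\in\M$ and $q>1$ such that $\Lambda_{Q_k}(\theta)\to\gamma\Lambda_P(\theta/\gamma)$ for every $\theta$ and
\begin{align*}
\lim_{k\to\infty}\lim_{n\to\infty}\frac1n\log\Ex_P(\ell_{k,n}^{\,q})=0,
\end{align*}
where $\ell_{k,n}$ is the likelihood ratio of $Q_k$ to $P$ on $(X_1,\ldots,X_n)$.
\end{proposition}
\seeproofs

The limiting CGF corresponds to the rate function $\gamma I_P$ and to Loynes' exponent $\gamma\delta_P$. An estimator that is consistent under each $Q_k$ must therefore report values near $\gamma\delta_P$ under $P$ with a probability that is not exponentially small. This is part 2 of Theorem \ref{thm:loynes}, and it means that the rate function of such an estimator is identically zero. Part 3 shows that the failure occurs only at the full speed $n$.

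\section{Proofs}\label{sec:proofs}

Throughout, $o\in E^\N$ is a fixed reference history.

\subsection*{Section 4}

\begin{proof}[{\bf Proposition \ref{prop:rpf}. Uniform spectral gap.}]
We use the cone method, as in \cite{Liverani95}. For $s>0$, let $\mathcal C_s$ be the convex cone of non-negative $F\in\B$ such that $F(x)\le\exp(se^{-\beta k})F(x')$ whenever $x$ and $x'$ agree in their first $k$ coordinates, for every $k\ge0$. Write $F\preceq F'$ if $F'-F\in\mathcal C_b$. We have three facts.
\begin{enumerate}[(i)]
\item $L\mathcal C_b\subset\mathcal C_{b'}$, where $b'=e^{-\beta}(b+K)<b$.
\item $\|F\|\le CF(o)$ for $F\in\mathcal C_b$, and $-2\|F\|\preceq F\preceq2\|F\|$ for real $F\in\B$.
\item There is $c\in(0,1)$ such that $cF'\preceq F$ whenever $F,F'\in\mathcal C_{b'}$ and $F(o)=F'(o)=1$.
\end{enumerate}
The first two follow from the definitions. For the third, $F$ and $F'$ take values in $[e^{-b},e^b]$. If $x$ and $x'$ agree in their first $k$ coordinates and $q=e^{-\beta k}$, then
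\begin{align*}
e^{bq}F(x')-F(x)\ge(b-b')qe^{-b}\qquad\text{and}\qquad e^{bq}F'(x')-F'(x)\le2bqe^{2b},
\end{align*}
so any small enough $c$ will do.

Let $F$ be real and suppose that $sL^k1\preceq L^kF\preceq s'L^k1$. Apply $L$ to the two differences and use (i) and (iii) to compare each with $L^{k+1}1$. The values of the two images at $o$ sum to $(s'-s)L^{k+1}1(o)$. Hence the same inequalities hold at step $k+1$ for a subinterval of $[s,s']$ of length $r(s'-s)$, where $r=1-c$. Starting from (ii), these intervals shrink to a point $\nu(F)$, and
\begin{align}\label{eq:cone}
\|L^kF-\nu(F)L^k1\|\le Cr^k\|F\|\,L^k1(o).
\end{align}
Thus $\nu(F)=\lim_kL^kF(o)/L^k1(o)$ is linear and positive, $\nu(1)=1$, and $\nu L=\lambda\nu$ with $\lambda=\nu(L1)\in[e^{-K},e^K]$. Since $L^k1\in\mathcal C_b$ and $\nu(L^k1)=\lambda^k$, we have $e^{-b}\le\lambda^{-k}L^k1\le e^b$. Taking $F=L1$ in \eqref{eq:cone} shows that $\lambda^{-k}L^k1$ converges in $\B$ at rate $r^k$. Its limit $h$ has the required properties, and complex $F$ are handled by linearity.

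If $L1=1$, then $\lambda=1$ and $h=1$. For $F\ge0$ depending on the first $k$ coordinates, $\nu(F)=\nu(L^kF)\le e^{kK}\int F\,d\mu^k$. So $\nu$ defines consistent probability measures on the spaces $E^k$, and hence a probability measure $\pi$ on $E^\N$. Each element of $\B$ is a uniform limit of such finite-range functions or their linear combinations, so $\pi=\nu$ on $\B$. The identity $\pi L=\pi$ is stationarity. Any stationary law $\pi'$ satisfies $\pi'(F)=\pi'(L^kF)\to\nu(F)$, which gives uniqueness.
\end{proof}

\begin{proof}[{\bf Lemma \ref{lem:cgf}. Regularity of the CGFs.}]
Apply Proposition \ref{prop:rpf} to $L_\theta/Z(\theta)$, for which $A=\log g$ and $\mu=e^{\theta f}m/Z(\theta)$. This identifies the eigenvalue and gives $|\Lambda_P-\log Z|\le K$ and \eqref{eq:ratio}. Since $-\log Z(-\theta)\le\log Z(\theta)\le K+\Psi(\theta)$, the convex functions $\Lambda_P$ are uniformly bounded, and so uniformly Lipschitz, on compact sets. Their closure is therefore compact.

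The map $\zeta\mapsto L_\zeta$ is entire, with operator norm at most $CZ(\Re\zeta)$. By the spectral gap, the resolvent of $e^{-\Lambda_P(\theta)}L_\theta$ is uniformly bounded on the circle $|z-1|=(1-r)/2$. Perturbation theory for a simple isolated eigenvalue \cite[Chapter VII]{Kato} now extends $\Lambda_P$ and $h_\theta$ holomorphically to a disc about each real $\theta$. The radius, and a bound on the extension of $\Lambda_P$, are uniform over $\Pc$ and over compact sets of $\theta$. By Montel's theorem, any limit $\Lambda$ of a sequence $\Lambda_{P_i}$ is real-analytic.

Along a subsequence, the laws of $f$ under $m$ converge, together with all their exponential moments, to a law of variance at least $1/K$. The CGF of that law has different asymptotic slopes at $\pm\infty$ and differs from $\Lambda$ by at most $K$. So $\Lambda$ is not affine. Being convex and analytic, it is strictly convex.
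\end{proof}

\begin{proof}[{\bf Proposition \ref{prop:conc}. Concentration and LDP for block sums.}]
Fix $t\in\R$ and $k\le n/2$. Put $Y_j=\phi(t-(S_{j+k}-S_j))\in[0,1]$ and $\mu=\rho^P_k(t)$, and let $\mathcal F_j=\sigma(\xi_i:i\le j)$. By \eqref{eq:distortion} and Proposition \ref{prop:rpf} applied to $L_0$,
\begin{align*}
|\Ex(Y_{j+l}|\mathcal F_j)-\mu|\le C\mu r^l\qquad(l\ge0).
\end{align*}
For $0\le j_0<k$, let $Y_i'=Y_{j_0+(i-1)k}$ and $\mathcal F_i'=\mathcal F_{j_0+ik}$, so that $Y_i'$ is $\mathcal F_i'$-measurable. We use Gordin's martingale decomposition \cite{Gordin69}. The variables $V_i=\sum_{l\ge1}(\Ex(Y'_{i+l}|\mathcal F_i')-\mu)$ satisfy $|V_i|\le C\mu$. The variables $Y_i'-\mu+V_i-V_{i-1}$ are martingale differences, bounded by $C$ and with conditional variances at most $C\mu$. Hence, for $|s|\le1$ and $N\le n/k$,
\begin{align*}
\Ex\exp\Big(s\sum_{i=1}^N(Y_i'-\mu)\Big)\le C\exp(C\mu s^2n/k).
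\end{align*}
By H\"older's inequality over the $k$ values of $j_0$, the same bound holds for the mean of $\exp\big(\frac sk\sum_{j=0}^{n-k}(Y_j-\mu)\big)$. Chernoff's inequality then gives
\begin{align*}
P(|\hat\rho_{n,k}(t)-\mu|\ge u)\le C\exp\Big(-c\frac nk\min(u,u^2/\mu)\Big).
\end{align*}
Let $e_{k,t}=|\sqrt{\hat\rho_{n,k}(t)}-\sqrt\mu|$. If $e_{k,t}\ge\eta$, then $|\hat\rho_{n,k}(t)-\mu|\ge\eta\max(\eta,\sqrt\mu)$. It follows that $P(e_{k,t}\ge\eta)\le Ce^{-cn\eta^2/k}$ and, after reducing $c$, that
\begin{align*}
\Ex\exp(cn\,e_{k,t}^2/k)\le C.
\end{align*}
This last bound also holds for $k>n/2$, because $e_{k,t}\le1$. Now $d(\hat\rho_n,\rho^P)^2$ is the integral of $e_{k,t}^2/k$ against the finite measure $k^{-2}(1+t^2)^{-1}dt$ on $\N\times\R$. Jensen's inequality gives $\Ex\exp(cn\,d(\hat\rho_n,\rho^P)^2)\le C$, which proves the concentration bound.

For the LDP, take finitely many pairs $(k_i,t_i)$ and real numbers $s_i$. The limit
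\begin{align*}
\lim_{n\to\infty}\frac1n\log\Ex\exp\Big(n\sum_is_i\hat\rho_{n,k_i}(t_i)\Big)
\end{align*}
equals $\log\lambda$, where $\lambda$ is the eigenvalue in Proposition \ref{prop:rpf}, with a larger $K$, for the measure $m$ and $A(x)=\log g(x)+\sum_is_i\phi(t_i-f_{k_i}(x_1,\ldots,x_{k_i}))$. As $\lambda$ is simple and isolated, the limit is analytic in $(s_i)$. The G\"artner--Ellis and Dawson--G\"artner theorems \cite[Theorems 2.3.6 and 4.6.1]{Dembo98} give the LDP in $[0,1]^{\N\times\mathbb Q}$. Since $\Y$ is homeomorphic to a closed subset of that space, the LDP holds in $\Y$. The LDP lower bound and the concentration bound show that the rate function is at least $c\,d(\cdot,\rho^P)^2$, so its only zero is $\rho^P$.
\end{proof}

\begin{proof}[{\bf Lemma \ref{lem:edge}. Comparison of moment generating functions.}]
The case $k=0$ is trivial. For $k\ge1$ we have $\int e^{\zeta t}\rho_k^P(t)\,dt=e^{\zeta^2/2}M_k^P(\zeta)$. By the Cauchy--Schwarz inequality, the left side of the claimed bound is at most
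\begin{align*}
d(P,Q)\Big(2k^3\int(1+t^2)e^{2\sigma t}\big(\rho_k^P(t)+\rho_k^Q(t)\big)\,dt\Big)^{1/2}.
\end{align*}
For small $u>0$, bound $1+t^2$ by a constant times $e^{ut}+e^{-ut}$. The first statement then follows from \eqref{eq:ratio} and the uniform Lipschitz continuity of the CGFs. Combining it with \eqref{eq:ratio} gives $|\Lambda_P(\theta)-\Lambda_Q(\theta)|\le Cr^k+Ce^{Ck}d(P,Q)$ for $|\theta|\le\Theta$ and every $k$, which proves the second.
\end{proof}

\begin{proof}[{\bf Proposition \ref{prop:mero}. Uniform meromorphic continuation.}]
We use these standard facts \cite[Section XI.6]{Dunford63}, \cite[Chapter 9]{Simon05}. Let $W$ be a Hilbert--Schmidt operator with eigenvalues $\mu_i$ and Hilbert--Schmidt norm $\|W\|_2$. Then $\sum_i|\mu_i|^2\le\|W\|_2^2$. The regularized determinant $\det_2(1-W)=\prod_i(1-\mu_i)e^{\mu_i}$ is holomorphic in $W$ and is non-zero exactly when $1-W$ is invertible. It satisfies
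\begin{align}\label{eq:carleman}
|{\det}_2(1-W)|\le e^{\|W\|_2^2/2},\qquad \|{\det}_2(1-W)(1-W)^{-1}\|\le e^{(1+\|W\|_2^2)/2},
\end{align}
the second bound being Carleman's inequality.

Write $\Lambda=\Lambda_P$ and $\sigma=\Re\zeta$. The bound on $\var_l\log g_k(w\,\cdot)$, together with $L_\sigma^k1\le e^be^{k\Lambda(\sigma)}$, gives
\begin{align}\label{eq:LY}
\|L_\zeta^kF\|\le C_0e^{k\Lambda(\sigma)}\Big(\sup|F|+\sup_{l\ge0}e^{\beta l}\var_{k+l}F\Big),
\end{align}
where $C_0$ depends only on $\beta$ and $K$. The imaginary part of $\zeta$ does not enter because $f_k(w)$ does not depend on the history $x$.

Choose $N$ with $2C_0e^{-\alpha N}\le1/2$, and let $F_{[N]}(x)=F(x_1\cdots x_No)$. Then $\sup|F-F_{[N]}|\le e^{-\beta N}\|F\|$ and $\var_{N+l}(F-F_{[N]})=\var_{N+l}F$. By \eqref{eq:LY}, the operator $RF=z^NL_\zeta^N(F-F_{[N]})$ has norm at most $1/2$ throughout $\Omega_P(\beta-\alpha)$. The rest of $z^NL_\zeta^N$ factors through the Hilbert space $\mathcal H=L^2(m^N)$. Precisely, $z^NL^N_\zeta=R+VB$, where
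\begin{align*}
BF(w)=F(wo),\qquad Vu(x)=z^N\int g_N(wx)e^{\zeta f_N(w)}u(w)\,m^N(dw).
\end{align*}
The map $B:\B\to\mathcal H$ has norm at most $1$. The map $V:\mathcal H\to\B$ has norm at most $C$, by the Cauchy--Schwarz inequality, since $\|g_N(w\,\cdot)\|\le C$ and $Z(2\sigma)\le C$. Both $R$ and $V$ are holomorphic in $(z,\zeta)$.

For any bounded $V':\mathcal H\to\B$ and any finite orthonormal family $(u_i)$, Bessel's inequality gives $\sum_i|V'u_i(wo)|^2\le\|V'\|^2$ for each $w$. Integrating in $w$ shows that $\|BV'\|_2\le\|V'\|$. Therefore
\begin{align*}
W=B(1-R)^{-1}V
\end{align*}
is a holomorphic family of Hilbert--Schmidt operators on $\Omega_P(\beta-\alpha)$, with $\|W\|_2\le C$. Set $D_P=\det_2(1-W)$, which is holomorphic and bounded by \eqref{eq:carleman}.

The operator $1-W$ is invertible exactly when $1-z^NL_\zeta^N$ is, and then
\begin{align}
(1-W)^{-1}&=1+B(1-z^NL_\zeta^N)^{-1}V,\label{eq:res1}\\
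(1-z^NL^N_\zeta)^{-1}&=(1-R)^{-1}+(1-R)^{-1}V(1-W)^{-1}B(1-R)^{-1}.\label{eq:res2}
\end{align}
On $\Omega_P(-\alpha)$, inequality \eqref{eq:LY} gives $\|z^kL_\zeta^k\|\le Ce^{-\alpha k}$, so \eqref{eq:res1} gives $\|(1-W)^{-1}\|\le C$. Every eigenvalue of $W$ then satisfies $|1-\mu_i|\ge c$, and hence $|(1-\mu_i)e^{\mu_i}|\ge\exp(-C|\mu_i|^2)$. Thus $|D_P|\ge c$ on $\Omega_P(-\alpha)$.

Where $D_P\ne0$, define
\begin{align*}
U_P=D_P\cdot\pi\Big((1-z^NL_\zeta^N)^{-1}\sum_{k<N}z^kL_\zeta^k1\Big).
\end{align*}
This equals $D_P\Gamma_P$ on $\Omega_P(-\alpha)$. It is holomorphic, and it is bounded by $C$ because of \eqref{eq:res2} and \eqref{eq:carleman}. Riemann's removable singularity theorem extends it across the zeros of $D_P$.
\end{proof}

\begin{proof}[{\bf Theorem \ref{thm:stab}. Stability of the CGF.}]
Let $\alpha=\tau\log(1/r)/8$, with $r$ as in \eqref{eq:ratio}. Write $d=d(P,Q)$, $\Lambda=\Lambda_P$ and $\kappa=\kappa_P(\theta)$, and let $p$ solve \eqref{eq:p}. We apply Lemma \ref{lem:edge} and Proposition \ref{prop:mero} with $2\Theta+1$ in place of $\Theta$. The claim is trivial when $d$ is bounded away from $0$. By Lemma \ref{lem:edge} it also holds when $d=0$, and we may assume that $0<d<1$ and
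\begin{align}\label{eq:close}
|\Lambda_Q-\Lambda|\le\alpha\quad\text{on }[-2\Theta,2\Theta].
\end{align}

Fix $z_0$ with $|z_0|=1$. On the strip $0\le\Re s\le1$ define
\begin{align*}
\zeta(s)=\frac{1+s}2\,p\theta,\qquad \ell(s)=\frac{1+s}2\,\Lambda(p\theta)-s\beta+3\alpha,\qquad z(s)=z_0e^{-\ell(s)}.
\end{align*}
For $u\in[0,1]$, convexity and $\Lambda(0)=0$ give $\Lambda(\zeta(u))\le\frac{1+u}2\Lambda(p\theta)$. So for $\Re s=u$,
\begin{align*}
|z(s)|\le\exp\big(u\beta-3\alpha-\Lambda(\Re\zeta(s))\big).
\end{align*}
By \eqref{eq:close}, the point $(z(s),\zeta(s))$ lies in $\Omega_P(\beta-\alpha)\cap\Omega_Q(\beta-\alpha)$ throughout the strip, and in $\Omega_P(-\alpha)\cap\Omega_Q(-\alpha)$ when $\Re s=0$. The function
\begin{align*}
\Xi(s)=e^{\zeta(s)^2/2}\,(U_PD_Q-U_QD_P)(z(s),\zeta(s))
\end{align*}
is therefore holomorphic on a neighbourhood of the strip, and is bounded by $C$ on the strip.

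When $\Re s=0$ we have $\Xi=e^{\zeta^2/2}D_PD_Q(\Gamma_P-\Gamma_Q)$, $2\Re\zeta=p\theta$ and $|z|=\exp(-\Lambda(p\theta)/2-3\alpha)$. Lemma \ref{lem:edge} and \eqref{eq:close} give
\begin{align*}
|\Xi(s)|\le Cd\sum_{k\ge0}e^{k(\alpha/2+\alpha-3\alpha)}\le Cd.
\end{align*}
By Hadamard's three-lines theorem, $|\Xi(u)|\le Cd^{1-u}$ for $u\in[0,1]$.

Take $u=2/p-1$. Then $1-u=2/\kappa$ and $\zeta(u)=\theta$, while \eqref{eq:p} says exactly that $\ell(u)=\Lambda(\theta)+3\alpha$. The point $(z(u),\theta)$ lies in $\Omega_P(-\alpha)\cap\Omega_Q(-\alpha)$, where $|D_PD_Q|\ge c$. As $z_0$ was arbitrary,
\begin{align*}
|\Gamma_P(z,\theta)-\Gamma_Q(z,\theta)|\le Cd^{2/\kappa}\qquad\text{whenever }|z|=e^{-\Lambda(\theta)-3\alpha}.
\end{align*}
Cauchy's inequality yields $|M_k^P(\theta)-M_k^Q(\theta)|\le Cd^{2/\kappa}e^{k(\Lambda(\theta)+3\alpha)}$ for every $k$. Both $M_k^P(\theta)$ and $M_k^Q(\theta)$ are at least $e^{-b}e^{k(\Lambda(\theta)-\alpha)}$, so their logarithms differ by at most $Cd^{2/\kappa}e^{4\alpha k}$. Using this at $k$ and $k+1$ in \eqref{eq:ratio},
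\begin{align*}
|\Lambda_P(\theta)-\Lambda_Q(\theta)|\le C\big(r^k+d^{2/\kappa}e^{4\alpha k}\big).
\end{align*}
Let $k$ be the least integer with $r^k\le d^{2/\kappa}$. Then $e^{4\alpha k}=r^{-k\tau/2}\le Cd^{-\tau/\kappa}$, which completes the proof.
\end{proof}

\begin{proof}[{\bf Proposition \ref{prop:phi}. Continuity of $\Phi$.}]
For $u<v$, Lemma \ref{lem:cgf} shows that $\Lambda_Q(u)+\Lambda_Q(v)-2\Lambda_Q((u+v)/2)$ is bounded below by a positive constant, uniformly in $Q\in\Pc$. This bound is preserved by suprema, limits and averages, as are convexity and the value $0$ at the origin. Thus $\Phi(y)\in\X$.

Since $\Delta(y)\le d(y,\rho^P)$, the laws $Q$ that enter \eqref{eq:estimator} satisfy $d(P,Q)\le3d(y,\rho^P)+o(1)$ in the limit defining $\bar\Lambda$. The stated inequality follows from Theorem \ref{thm:stab}.

For continuity, let $e_i=d(y_i,y)\to0$. By convexity it is enough to show that $\Phi(y_i)\to\Phi(y)$ pointwise. If $\Delta(y)>0$, then for $s\in(1,2]$ and large $i$,
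\begin{align*}
\bar\Lambda(y,s\Delta(y)-3e_i)\le\bar\Lambda(y_i,s\Delta(y_i))\le\bar\Lambda(y,s\Delta(y)+3e_i).
\end{align*}
At each $\theta$ the function $\bar\Lambda(y,\cdot)(\theta)$ is bounded and monotone, and so is continuous almost everywhere. Dominated convergence applies. If $\Delta(y)=0$, all the laws that enter $\Phi(y_i)$ or $\Phi(y)$ are within $3e_i+o(1)$ of $y$, and the second statement of Lemma \ref{lem:edge} gives the convergence.
\end{proof}

\subsection*{Section 5}

From here on, constants may also depend on $P$ and $\theta$.

\begin{proof}[{\bf Lemma \ref{lem:target}. Reduction to the CGF.}]
For target (i) there is nothing to prove. For (ii), the concave function $\vartheta\mapsto\vartheta x-\Lambda_P(\vartheta)$ has a strict maximum at $\theta$. If $\mathcal N$ is small, the maximizer $\theta_i$ of $\vartheta x-\Lambda_i(\vartheta)$ is within $\alpha$ of $\theta$. Then
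\begin{align*}
(\Lambda_2-\Lambda_1)(\theta_2)\le T(\Lambda_1)-T(\Lambda_2)\le(\Lambda_2-\Lambda_1)(\theta_1),
\end{align*}
and the intermediate value theorem gives the claim with $\varsigma=-1$ and $u=1$.

For (iii), we have $\Lambda_P'(\theta)>0$. If $\mathcal N$ is small, then $\delta_i=\delta(\Lambda_i)$ is within $\alpha$ of $\theta$, and by convexity the chords of $\Lambda_2$ over $[\theta-\alpha,\theta+\alpha]$ have slopes in $[1/C,C]$. As $(\Lambda_2-\Lambda_1)(\delta_1)=\Lambda_2(\delta_1)-\Lambda_2(\delta_2)$, the claim holds with $\varsigma=-1$ and $\vartheta=\delta_1$.
\end{proof}

\begin{proof}[{\bf Proposition \ref{prop:pert}. Least favourable perturbations.}]
Use a representation of $P$ that satisfies Definition \ref{def:class} with some $K'<K$.

\emph{The direction of the perturbation.} For real $\vartheta$ define
\begin{align}\label{eq:tilt}
\omega_\vartheta(ax)=\frac{e^{\vartheta f(a)}h_\vartheta(ax)}{e^{\Lambda(\vartheta)}h_\vartheta(x)},\qquad\text{so that }\int g(ax)\omega_\vartheta(ax)\,m(da)=1.
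\end{align}
The function $v_0=\omega_\theta/(1+\omega_\theta)$ is a bounded Lipschitz function of $\log\omega_\theta$, so it belongs to $\B$. Put $v(ax)=v_0(ax)-L_0v_0(x)$. Then $v\in\B$, $|v|\le1$ and $L_0v=0$. Let
\begin{align*}
\psi_\vartheta(x)=\int g(ax)v(ax)\omega_\vartheta(ax)\,m(da)=\frac{L_\vartheta(vh_\vartheta)(x)}{e^{\Lambda(\vartheta)}h_\vartheta(x)}.
\end{align*}
This is an element of $\B$ that depends continuously on $\vartheta$.

The number $\psi_\theta(x)$ is the covariance, under $g(ax)\,m(da)$, of $\omega_\theta$ with a strictly increasing function of $\omega_\theta$. So it is non-negative, and it vanishes only if $\omega_\theta(ax)=1$ for almost every $a$. If it vanished for $\pi$-almost every $x$, multiplying \eqref{eq:tilt} along a trajectory would show that $|\theta S_n-n\Lambda(\theta)|\le2b$ almost surely for every $n$. Then $\Lambda$ would be linear, contrary to Lemma \ref{lem:cgf}. Hence $\pi(\psi_\theta>4c_0)>0$ for some $c_0>0$.

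Choose $j$ with $\var_j\psi_\theta\le c_0$, and let $\mathcal G=\{w\in E^j:\psi_\theta(wo)>3c_0\}$. Then $m^j(\mathcal G)>0$. For all small $\alpha>0$,
\begin{align}\label{eq:goodset}
\psi_\vartheta(wx)\ge c_0\qquad\text{for }w\in\mathcal G,\ x\in E^\N,\ |\vartheta-\theta|\le\alpha.
\end{align}

\emph{The perturbed laws.} Fix such an $\alpha$, small enough for Lemma \ref{lem:target}. Let $y=\Lambda'(p\theta)$ and $\mathcal E_k=\{|S_k-ky|<\alpha k\}$. The G\"artner--Ellis lower bound and Chernoff's inequality at $p\theta$ give, for large $k$,
\begin{align}\label{eq:Ek}
e^{-k(I(y)+\alpha)}\le P(\mathcal E_k)\le e^be^{-k(I(y)-2|\theta|\alpha)}.
\end{align}
Let $u(x)$ be the indicator that $(x_1,\ldots,x_j)\in\mathcal G$ and $|f_k(x_{j+1},\ldots,x_{j+k})-ky|<\alpha k$. For $|t|\le t_k=e^{-\beta k}/k$, define
\begin{align*}
g^t(ax)=g(ax)\big(1+t\,u(x)v(ax)\big).
\end{align*}
This is a conditional density because $L_0v=0$. Since $u$ depends on $k+j$ coordinates, $\|\log g^t-\log g\|\le C|t|e^{\beta k}\le C/k$. For large $k$, Proposition \ref{prop:rpf} therefore provides a stationary law $Q^t\in\Pc$ with conditional density $g^t$. Denote its CGF, history law and operators by $\Lambda^t$, $\pi^t$ and $L^t_\vartheta$. Comparing densities gives
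\begin{align}\label{eq:lipt}
\sup_\R|\Lambda^t-\Lambda^{t'}|\le2|t-t'|.
\end{align}

\emph{The change in the CGF.} Let $|\vartheta-\theta|\le\alpha$, and let $\nu^t$ be the functional that Proposition \ref{prop:rpf} associates with $L^t_\vartheta$. Applying $\nu^t$ to the identity $L^t_\vartheta h_\vartheta=e^{\Lambda(\vartheta)}h_\vartheta(1+tu\psi_\vartheta)$ gives
\begin{align*}
e^{\Lambda^t(\vartheta)-\Lambda(\vartheta)}-1=t\,\frac{\nu^t(h_\vartheta u\psi_\vartheta)}{\nu^t(h_\vartheta)}.
\end{align*}
By \eqref{eq:goodset}, the ratio on the right is at least $c_0e^{-2b}\nu^t(u)$. Since $(k+j)t_k\to0$, we obtain from \eqref{eq:lipt} and \eqref{eq:distortion} that
\begin{align*}
\nu^t(u)=e^{-(k+j)\Lambda^t(\vartheta)}\nu^t\big((L^t_\vartheta)^{k+j}u\big)
\ge c\,e^{-k\Lambda(\vartheta)}\inf_xL_\vartheta^{k+j}u(x)
\ge c\,e^{-k\Lambda(\vartheta)}\,\Ex_P(e^{\vartheta S_k};\mathcal E_k).
\end{align*}
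The last step uses $g\ge e^{-K}$ and $m^j(\mathcal G)>0$ for the $j$ most recent coordinates. Write $R_i=R_i(y)$. By \eqref{eq:Ek}, there is $C_1>0$, independent of $\alpha$, such that for all large $k$ and all $|\vartheta-\theta|\le\alpha$,
\begin{align*}
\pm\big(\Lambda^{\pm t_k}(\vartheta)-\Lambda(\vartheta)\big)\ge e^{-k(R_1+C_1\alpha)}.
\end{align*}
By Lemma \ref{lem:target} and \eqref{eq:lipt}, the function $t\mapsto T(\Lambda^t)-T(\Lambda)$ is continuous on $[-t_k,t_k]$. For large $k$ it takes every value of modulus at most $e^{-k(R_1+2C_1\alpha)}$.

\emph{The relative entropy.} Let $P'$ be the law of $(\xi_1,\ldots,\xi_n)$ when the history is drawn from $\pi^t$ and the process then evolves according to $g$. Since $\log(1+s)\le s$ and $L_0v=0$,
\begin{align*}
\int g^t(ax)\log\frac{g^t(ax)}{g(ax)}\,m(da)\le t^2u(x).
\end{align*}
The chain rule and the data processing inequality give $H_n(Q^t|P')\le nt^2\pi^t(u)$.

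Next, $(L_0^t-L_0)1=0$, so the spectral gap gives, for $F\in\B$,
\begin{align*}
|\pi^t(F)-\pi(F)|=\Big|\sum_{l\ge0}\pi^t\big((L_0^t-L_0)L_0^lF\big)\Big|\le C|t|\,\|F\|.
\end{align*}
Taking $F=g_n(w\,\cdot)$, for which $\|F\|\le C\pi(F)$, shows that $dP'/dP\le1+C|t|$. Finally, $\pi^t(u)\le Q^t(\mathcal E_k)\le(1+t_k)^ke^bP(\mathcal E_k)$. With \eqref{eq:Ek}, and taking $C_1\ge2|\theta|$ from the outset, we conclude that for large $k$ and all $n$,
\begin{align*}
H_n(Q^t|P)\le ne^{-k(R_2-C_1\alpha)}+Ct_k.
\end{align*}

By \eqref{eq:variational}, $R_2=\kappa R_1$, so we can fix $\alpha$ with $(R_2-C_1\alpha)/(R_1+2C_1\alpha)>\max(\kappa',0)$. Given a small $\epsilon$, let $k$ be the largest integer with $e^{-k(R_1+2C_1\alpha)}\ge|\epsilon|$. Choose $t$ with $T(\Lambda^t)=T(\Lambda)+\epsilon$. Then $Q_\epsilon=Q^t$ has the three required properties.
\end{proof}

\subsection*{Section 7}

\begin{proof}[{\bf Proposition \ref{prop:kac}. Rescaling the rate function.}]
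Let $m$ be uniform on $E$ and let $f$ be the identity, so that $P\in\Pc(1,K)$ for some $K$. Write $\Lambda=\Lambda_P$ and $I=I_P$. Since $|\Lambda-\log Z|\le K$, the range of $\Lambda'$ is $(\min E,\max E)$, and $I$ is finite and continuous on the closure of that interval. With $\bar S_{j,k}=(S_{j+k}-S_j)/k$, define
\begin{align*}
\Pi_k(s,\theta)=\lim_{n\to\infty}\frac1n\log\Ex_P\exp\Big(\sum_{j<n}\chi(\bar S_{j,k})\Big),\qquad\text{where }\chi(y)=\theta y+sI(y).
\end{align*}
The limit exists by Proposition \ref{prop:rpf}. We claim that, for $s<1$,
\begin{align}\label{eq:kac}
\lim_{k\to\infty}\Pi_k(s,\theta)=\sup_y\,(\chi(y)-I(y))=(1-s)\Lambda\Big(\frac\theta{1-s}\Big),
\end{align}
where $y$ ranges over $[\min E,\max E]$.

For the upper bound, apply H\"older's inequality over the residues of $j$ modulo $k$, and then apply \eqref{eq:distortion} to successive blocks. This gives
\begin{align*}
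\Pi_k(s,\theta)\le\frac1k\Big(b+\log\Ex_Pe^{k\chi(S_k/k)}\Big),
\end{align*}
which converges to the supremum by Varadhan's lemma.

For the lower bound, let $P_\vartheta$ be the stationary chain with conditional density $g\omega_\vartheta$, as in \eqref{eq:tilt}, and let $y=\Lambda'(\vartheta)$. Its likelihood ratio to $P$ is within constant factors of $e^{\vartheta S_n-n\Lambda(\vartheta)}$. Thus $S_k/k\to y$ in $P_\vartheta$-probability, and $H_n(P_\vartheta|P)/n\to I(y)$. Jensen's inequality gives $\Pi_k(s,\theta)\ge\Ex_{P_\vartheta}\chi(S_k/k)-I(y)$, which tends to $\chi(y)-I(y)$. Such $y$ are dense, so \eqref{eq:kac} holds.

Now take $s=1-\gamma$. Apply Proposition \ref{prop:rpf} to $A(x)=\log g(x)+sI((x_1+\cdots+x_k)/k)$, obtaining $\lambda=e^{\Pi_k(s,0)}$ and $h$. The functions $L^n1$ depend on a number of coordinates that is bounded in $n$, and hence so does $h$. The conditional density $e^{A(ax)}h(ax)/(\lambda h(x))$ therefore defines a chain $Q_k\in\M$. Up to factors that are bounded above and below uniformly in $n$,
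\begin{align*}
\ell_{k,n}=\exp\Big(s\sum_{j=0}^{n-k}I(\bar S_{j,k})-n\Pi_k(s,0)\Big).
\end{align*}
It follows that $\Lambda_{Q_k}(\theta)=\Pi_k(s,\theta)-\Pi_k(s,0)$ and that $n^{-1}\log\Ex_P(\ell_{k,n}^{\,q})\to\Pi_k(qs,0)-q\Pi_k(s,0)$. Choose $q>1$ with $qs<1$. Both conclusions follow from \eqref{eq:kac}.
\end{proof}

\subsection*{Section 3}

\begin{proof}[{\bf Theorem \ref{thm:main}. Sample complexity of large deviation estimates.}]
For part 1, use the continuity of $\kappa$ to choose $\alpha$, $\tau$ and $\U$ such that $(2-\tau)/\kappa_Q(\vartheta)\ge2/\kappa'$ for all $Q\in\U$ and $|\vartheta-\theta|\le\alpha$. Let $\mathcal N$ be as in Lemma \ref{lem:target}. By Lemma \ref{lem:cgf}, $\kappa_Q(\vartheta)$ is bounded uniformly over $Q\in\Pc$ and compact sets of $\vartheta$. After shrinking $\U$, Proposition \ref{prop:phi} thus provides $\eta_0\in(0,1)$ such that $\Lambda_Q$ and $\Phi(y)$ lie in $\mathcal N$ whenever $Q\in\U$ and $d(y,\rho^Q)\le\eta_0$. For such $Q$ and $y$, Lemma \ref{lem:target} and Proposition \ref{prop:phi} give
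\begin{align*}
|T(\Phi(y))-T(\Lambda_Q)|\le C\,d(y,\rho^Q)^{2/\kappa'}.
\end{align*}
For small $\epsilon$, an error greater than $\epsilon$ therefore forces $d(\hat\rho_n,\rho^Q)^2\ge c\epsilon^{\kappa'}$. Proposition \ref{prop:conc} bounds the probability of this event.

For part 2, take $\kappa''\in(\kappa',\kappa)$ and let $Q=Q_{3\epsilon}$ be given by Proposition \ref{prop:pert} with exponent $\kappa''$. For small $\epsilon$ we have $Q\in\U$. No value of $T_n$ is within $\epsilon$ of both $T(\Lambda_P)$ and $T(\Lambda_Q)$. The Bretagnolle--Huber inequality $P(A)+Q(A^c)\ge\frac12e^{-H_n(Q|P)}$, valid for any event $A$ determined by $\xi_1,\ldots,\xi_n$ \cite[Lemma 2.6]{Tsybakov09}, shows that one of the two error probabilities is at least $\frac14\exp(-n(3\epsilon)^{\kappa''}-o(1))$. For small $\epsilon$ this is at least $\frac15\exp(-n\epsilon^{\kappa'})$.
\end{proof}

\begin{proof}[{\bf Corollary \ref{cor:adapt}. Estimation without knowledge of the memory.}]
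For an integer $j\ge2$, let $\mathbb B_j=\{1/j,2/j,\ldots,j\}$. Let $C_j$ be a constant for which Theorem \ref{thm:stab} holds with $K=\Theta=j$, $\tau=1/j$ and every $\beta\in\mathbb B_j$. Choose $j=j(n)\to\infty$ so slowly that $C_j\le\log n$ for all large $n$, and put $\eta_n=n^{-1/2}\log n$. Let $\hat\beta$ be the largest element of $\mathbb B_j$ such that $d(\hat\rho_n,\rho^Q)<\eta_n$ for some $Q\in\Pc(\hat\beta,j)$, or $1/j$ if there is none. Define $\tilde\Lambda_n$ by \eqref{eq:estimator}, using the class $\Pc(\hat\beta,j)$.

Let $P\in\Pc(\beta,K)$. For large $n$, let $\beta_j$ be the largest element of $\mathbb B_j$ not exceeding $\beta$, so that $\beta_j\to\beta$ and $P\in\Pc(\beta_j,j)$. By Proposition \ref{prop:conc} and the Borel--Cantelli lemma, almost surely $d(\hat\rho_n,\rho^P)<\eta_n$ for all large $n$. Then $\hat\beta\ge\beta_j$, and every law that enters the definition of $\tilde\Lambda_n$ lies in $\Pc(\beta_j,j)$ and within $3\eta_n$ of $P$. Theorem \ref{thm:stab} gives
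\begin{align*}
|\tilde\Lambda_n(\vartheta)-\Lambda_P(\vartheta)|\le(\log n)(3\eta_n)^{(2-1/j)/\kappa_j(\vartheta)}\qquad(|\vartheta|\le j),
\end{align*}
where $\kappa_j$ is the exponent of $P$ computed with $\beta_j$. As $\kappa_j\to\kappa_P$ uniformly on compact sets, $\tilde\Lambda_n\to\Lambda_P$ in $\X$. The result follows from Lemma \ref{lem:target} on letting $\alpha\to0$.
\end{proof}

\begin{proof}[{\bf Theorem \ref{thm:ldp}. LDP for estimates from dependent data.}]
The three estimators are continuous functions of $\hat\rho_n$, by Proposition \ref{prop:phi} and the continuity of the Legendre--Fenchel transform and of $\delta$ on $\X$. The LDPs follow from Proposition \ref{prop:conc} and the contraction principle. Because $\Y$ is compact, the infimum defining each contracted rate function is attained whenever it is finite. Each therefore vanishes only at the image of $\rho^P$, and $\Phi(\rho^P)=\Lambda_P$.
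\end{proof}

\begin{proof}[{\bf Theorem \ref{thm:loynes}. Limits on estimating Loynes' exponent.}]
For part 1, let $\kappa'>\kappa$. Apply the LDP lower bound to the open set of points further than $|\epsilon|/2$ from $\delta_P$. With part 1 of Theorem \ref{thm:main}, this gives $J(\delta_P+\epsilon)\ge c(|\epsilon|/2)^{\kappa'}$ for small $\epsilon$.

In the other direction, let $\{\delta_n\}$ be consistent on $\Pc$ and satisfy the LDP under $P$ with rate function $J'$. Let $\kappa'<\kappa$ and take $Q_\epsilon$ from Proposition \ref{prop:pert}. If $F$ is a closed neighbourhood of $\delta_P+\epsilon$, then $Q_\epsilon(\delta_n\in F)\to1$. The entropy inequality
\begin{align*}
Q_\epsilon(\delta_n\in F)\log\frac1{P(\delta_n\in F)}\le H_n(Q_\epsilon|P)+\log2
\end{align*}
and the LDP upper bound give $\inf_FJ'\le|\epsilon|^{\kappa'}$. By lower semi-continuity, $J'(\delta_P+\epsilon)\le|\epsilon|^{\kappa'}$. This applies in particular to $\{\hat\delta_n\}$, and part 1 follows.

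For part 2, choose $\gamma>0$ with $\gamma\delta_P\in G$, and take $Q_k$ and $q$ from Proposition \ref{prop:kac}. As $\delta$ is continuous on $\X$, we have $\delta_{Q_k}\in G$ for large $k$, so $Q_k(\delta_n\in G)\to1$ as $n\to\infty$. H\"older's inequality gives
\begin{align*}
Q_k(\delta_n\in G)^q\le P(\delta_n\in G)^{q-1}\,\Ex_P(\ell_{k,n}^{\,q}).
\end{align*}
Take logarithms, divide by $n$, and let $n\to\infty$ and then $k\to\infty$.

For part 3, let $\hat\Lambda_n^{(j)}$ be the estimator \eqref{eq:estimator} for the class $\Pc(1/j,j)$. By Propositions \ref{prop:conc} and \ref{prop:phi}, there are $C_j,c_j>0$ such that
\begin{align*}
\sup_{P\in\Pc(1/j,j)}P\Big(\sup_{|\theta|\le j}|\hat\Lambda^{(j)}_n(\theta)-\Lambda_P(\theta)|>1/j\Big)\le C_je^{-c_jn}.
\end{align*}
Since $a_n/n\to0$, there are $n_1<n_2<\cdots$ such that the right side is at most $e^{-ja_n}$ for $n\ge n_j$. Put $\delta_n=\delta(\hat\Lambda_n^{(j)})$ for $n_j\le n<n_{j+1}$. Each $P$ in the union of the classes lies in $\Pc(1/j,j)$ for all large $j$, and the continuity of $\delta$ at $\Lambda_P$ completes the proof.
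\end{proof}

\end{document}
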